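\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sA{{\cal A}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\1{{\bf 1}}

\begin{document}

\title{\Large\bf A short proof of the boundary Harnack principle
for $\Delta+\Delta^{\alpha/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim, Song and Vondra\v{c}ek proved a boundary Harnack principle
with linear decay rate for $\Delta+a^\alpha\Delta^{\alpha/2}$ in
$C^{1,1}$ open subsets of $\R^d$, $d\ge1$, uniformly in $a\in[0,M]$. We
give a short proof of their theorem. It shows that a nonnegative
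harmonic function vanishing outside the set near a boundary point is
comparable to the distance to the boundary times a weighted integral of
the function. The lower bound comes by subordination from Brownian
motion in a ball. The upper bound comes from one radial barrier and the
boundedness of the transition density. The interior Harnack inequality
is not used, and the resulting constant is also independent of
$\alpha\in(0,2)$.
\end{abstract}

\section{Introduction}

The sum of a Brownian motion and an independent symmetric stable process
is the basic example of a Markov process that both diffuses and jumps.
It can leave an open set through the boundary or by jumping over it. A
boundary estimate for its harmonic functions must therefore control the
values near the boundary together with the values far away.

The boundary Harnack principle (BHP) says that positive harmonic
functions vanishing on a common piece of the boundary decay there at the
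same rate. In Lipschitz domains it is due to Ancona, Dahlberg and Wu
\cite{An,Da,Wu} for $\Delta$, and to Bogdan \cite{Bo} for
$\Delta^{\alpha/2}$. For the sum of the two operators in $C^{1,1}$ open
sets, a scale invariant BHP with linear decay was established by Chen,
Kim, Song and Vondra\v{c}ek \cite{CKSV}. Kim, Song and Vondra\v{c}ek
\cite{KSV} treated a class of subordinate Brownian motions with Gaussian
components; their proof is shorter, in part because they do not seek
uniformity in the weight of the jumps. Chen and Wang \cite{CW1} extended
the result to non-symmetric diffusions with jumps. In arbitrary open sets
there is a BHP which is not scale invariant and gives no explicit rate
\cite{BKK,CW2}. For Lipschitz sets, where the slope of the boundary
matters, see Liang and Zhang \cite{LZ} and the introduction of
\cite{CW2}. The purpose of this paper is to prove the theorem of
\cite{CKSV} in a few pages.

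Here is the setting. Let $d\ge1$, $\alpha\in(0,2)$ and $a\ge0$. Put
$X^a=X^0+aY$, where $X^0$ is a Brownian motion in $\R^d$ with generator
$\Delta$ and $Y$ is an independent L\'evy process with characteristic
exponent $|\xi|^\alpha$. The generator
$L^a=\Delta+a^\alpha\Delta^{\alpha/2}$ of $X^a$ is
$$
L^af(x)=\Delta f(x)+\frac12\int_{\R^d}\big(f(x+z)+f(x-z)-2f(x)\big)j(z)\,dz,
\qquad j(z):=\frac{a^\alpha\sA(d,\alpha)}{|z|^{d+\alpha}},
$$
where the constant $\sA(d,\alpha)>0$ is determined by
\begin{equation}\label{e:symbol}
\int_{\R^d}\big(1-\cos(\xi\cdot z)\big)j(z)\,dz=a^\alpha|\xi|^\alpha .
\end{equation}
For an open set $V$, let $\tau_V$ be the first exit time of $X^a$ from
$V$ and let $\delta_V(x):={\rm dist}(x,V^c)$. We write $V\Subset U$ if
$\overline V$ is a compact subset of $U$.

An open set $D$ is $C^{1,1}$ with characteristics $(R,\Lambda)$ if each
$Q\in\partial D$ is the origin of orthonormal coordinates
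$y=(\wt y,y_d)$ in which
$$
D\cap B(0,R)=\{y\in B(0,R):\ y_d>\phi(\wt y)\},
$$
where $\phi(0)=0$, $\nabla\phi(0)=0$, $|\nabla\phi|\le\Lambda$ and
$\nabla\phi$ is $\Lambda$-Lipschitz. For $d=1$ read $\phi=0$. We keep
the standing convention of \cite{CKSV} that $R\le1\le\Lambda$ and that
$R$ is also a radius for the interior ball condition. Thus
$B(Re_d,R)\subset D$ in the above coordinates, where $e_d=(\wt0,1)$. The
set $D$ need not be bounded or connected.

\begin{defn}\rm
A Borel function $u:\R^d\to[0,\infty)$ is {\it harmonic} in an open set
$U$ with respect to $X^a$ if it is continuous in $U$ and
$$
u(x)=\E_x\big[u(X^a_{\tau_V})\big]
\qquad\hbox{for all open } V\Subset U \hbox{ and } x\in V .
$$
It {\it vanishes continuously} on $D^c\cap B(Q,r)$ if it is zero on that
set and continuous at each point of $\partial D\cap B(Q,r)$.
\end{defn}

These are the functions considered in \cite{CKSV}. There the mean value
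identity is first imposed quasi-everywhere, and one then passes to the
continuous version provided by \cite{CK}. We use continuity only
qualitatively.

\begin{thm}\label{t:main}
Let $M>0$ and let $D\subset\R^d$ be a $C^{1,1}$ open set with
characteristics $(R,\Lambda)$. There is a constant $C=C(d,\Lambda,M)$
with the following property. Let $\alpha\in(0,2)$, $a\in[0,M]$,
$r\in(0,R]$ and $Q\in\partial D$. Let $u\ge0$ be harmonic in
$D\cap B(Q,r)$ with respect to $X^a$ and vanish continuously on
$D^c\cap B(Q,r)$, and put
$$
I:=r^{-d-2}\int_{D\cap B(Q,3r/4)}u(y)\,\delta_D(y)\,dy .
$$
Then
\begin{equation}\label{e:main}
C^{-1}I\,\delta_D(x)\le u(x)\le C\,I\,\delta_D(x)
\qquad\hbox{for } x\in D\cap B(Q,r/2).
\end{equation}
Hence, unless $u$ is identically zero in $D\cap B(Q,r/2)$,
\begin{equation}\label{e:bhp}
\frac{u(x)}{u(y)}\le C^2\,\frac{\delta_D(x)}{\delta_D(y)}
\qquad\hbox{for } x,y\in D\cap B(Q,r/2).
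\end{equation}
\end{thm}

Inequality \eqref{e:bhp} is Theorem 1.4 of \cite{CKSV}, where the
constant may also depend on $\alpha$ and $R$. Uniformity for
$\alpha\in[\alpha_0,2)$ with $\alpha_0>0$ is predicted there without
proof. Here it holds on all of $(0,2)$ and needs no extra argument.

The proofs in \cite{CKSV,KSV} compare $u$ with its value at an interior
point. They use the interior Harnack inequality, a Carleson estimate
proved by constructing a sequence of points along which $u$ blows up,
and two-sided estimates of exit distributions from boxes. The box
estimates rest on test functions adapted to the curved boundary. These
are handled with a truncated process in \cite{CKSV} and with fluctuation
theory in \cite{KSV}. The analytic approach of \cite{LZ} uses the
interior Harnack inequality, De Giorgi estimates, the classical BHP and
an iteration of harmonic replacements.

Comparing $u$ with the integral $I$ makes all of this unnecessary. The
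process $X^a$ is a time-changed Brownian motion, so it stays in a set
whenever the Brownian path does. This gives the lower bound in
\eqref{e:main} directly. The transition density of $X^a$ is at most
$(4\pi t)^{-d/2}$, so away from the boundary $u$ is bounded by a multiple
of $I$ plus a small fraction of its local supremum. Near the boundary a
radial barrier gives the same bound. One weighted supremum absorbs the
small fraction, and the barrier then yields the upper bound. Besides
Dynkin's formula and the L\'evy system, the only estimate we quote is the
classical lower bound \eqref{e:ball} for Brownian motion in a ball.

The individual devices have precedents. For the Laplacian, the lower
bound in \eqref{e:main} is a local form of the Morel--Oswald inequality;
see Brezis and Cabr\'e \cite{BC}. Pairing an integral lower bound with a
local maximum principle is familiar for second order equations
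\cite{Si,DSS}, and a local maximum principle is also central to
\cite{BKK}. Comparison with subordinate killed Brownian motion is due to
Song and Vondra\v{c}ek \cite{SV}. It is applied to exit probabilities in
\cite{CKSV,KSV} and to heat kernels in \cite{CKS}. Our barrier is
essentially that of Mou \cite{Mou}, which is used for mixed operators in
\cite{BMS}; we verify it with the concavity inequality of C\'ordoba and
C\'ordoba \cite{CC}. Lemma \ref{l:exit} is a standard estimate of
Pruitt's type \cite{Pr}, and Lemma \ref{l:tail} adapts the treatment of
long jumps in \cite[Section 4]{CKSV}. Weighted suprema are used in a
similar way by Caffarelli and Silvestre \cite{CS}. Our contribution is
the way these ideas are combined.

Section 2 applies the generator to two radial functions. Section 3
contains the lower bound, a bound on the long jumps and a local decay
estimate. In Section 4 we prove an estimate of Carleson type and deduce
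Theorem \ref{t:main}.

From now on $a\in[0,M]$, $X:=X^a$, $L:=L^a$ and $B_r:=B(0,r)$. The
symbols $c,c_1,c_2$ stand for positive constants depending only on $d$,
$\Lambda$ and $M$, and $c$ may change at each occurrence. A constant
$c_\eps$ may depend on $\eps$ as well. As usual, $\wedge$ and $\vee$
denote minimum and maximum.

\section{Generator estimates for radial functions}

We begin with three standard facts. First, for $0<\ell\le1$ the process
$\ell^{-1}X^a_{\ell^2t}$ is a copy of $X^{a'}$, and
\begin{equation}\label{e:scale}
L^a\big[f(\cdot/\ell)\big]=\ell^{-2}(L^{a'}f)(\cdot/\ell),
\qquad\hbox{where } a':=a\ell^{(2-\alpha)/\alpha}\in[0,M].
\end{equation}
Second, the average of $1-\cos(\xi\cdot z)$ over $\xi\in B_1$ is at least
$c^{-1}(1\wedge|z|^2)$. Since $a^\alpha\le(1+M)^2$, \eqref{e:symbol} gives
\begin{equation}\label{e:moment}
\int_{\R^d}(1\wedge|z|^2)\,j(z)\,dz\le c,
\qquad\hbox{and in particular}\qquad a^\alpha\sA(d,\alpha)\le c .
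\end{equation}
Third, let $V$ be a bounded open set, so that $\E_x\tau_V<\infty$. If
$f\ge0$ is Borel on $\R^d$ and $C^2$ near $\overline V$, then for
$x\in V$ and every stopping time $\sigma\le\tau_V$,
\begin{equation}\label{e:dynkin}
\E_xf(X_\sigma)=f(x)+\E_x\int_0^\sigma Lf(X_t)\,dt ,
\end{equation}
where both sides may be $+\infty$. To see this, use a smooth cutoff to
write $f$ as a $C^2_c$ function plus a nonnegative function vanishing
near $\overline V$. For the first summand \eqref{e:dynkin} is Dynkin's
formula, and for the second it is the L\'evy system formula.

\begin{lemma}\label{l:exit}
Let $x\in\R^d$, $0<s\le1$ and $\tau=\tau_{B(x,s)}$. Then
$\P_x(\tau\le t)\le c\,t/s^2$ for $t>0$, and $\E_x\tau\ge s^2/c$.
\end{lemma}

\pf The function $g(y):=2|y-x|^2/(s^2+|y-x|^2)$ vanishes at $x$ and is at
least $1$ off $B(x,s)$. Also $0\le g\le2$ and $|D^2g|\le cs^{-2}$, so
$|Lg|\le cs^{-2}$ by \eqref{e:moment}. Hence \eqref{e:dynkin} gives
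$$
\P_x(\tau\le t)\le\E_xg(X_{t\wedge\tau})\le cs^{-2}\,\E_x[t\wedge\tau].
$$
The first claim follows, and so does the second on letting $t\to\infty$.
\qed

\begin{lemma}\label{l:barrier}
Let $p\in\R^d$, $0<\ell\le1$ and $A:=\{y:\ \ell<|y-p|<2\ell\}$. There is
a bounded continuous function $w\ge0$ on $\R^d$, of class $C^2$ in $A$,
such that
$$
Lw\le-\ell^{-2}\ \hbox{ in } A,\qquad
w\ge1\ \hbox{ off } B(p,2\ell),\qquad
w(y)\le c\,\frac{(|y-p|-\ell)^+}{\ell}\ \hbox{ for all } y .
$$
\end{lemma}

\pf By \eqref{e:scale} we may take $p=0$ and $\ell=1$. Define
$\rho(y):=(|y|-1)^+\wedge2$ and
$$
k(t):=d+\int_{\R^d}(1\wedge|z|^2)\,j(z)\,dz+\int_{|z|>t}(|z|\wedge2)\,j(z)\,dz,
\qquad t>0 .
$$
The function $k$ is continuous, and $\int_0^2k(t)\,dt\le c$ by Fubini's
theorem and \eqref{e:moment}.

Fix $y\in A$ and put $t=\rho(y)\in(0,1)$. If $|z|\le t$, the segment from
$y-z$ to $y+z$ lies in $\{1\le|\cdot|\le3\}$. There $\rho=|\cdot|-1$, and
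the Hessian of $|\cdot|$ has norm at most $1$. So
$\rho(y+z)+\rho(y-z)-2\rho(y)\le|z|^2$. For $|z|>t$ the same expression
is at most $2(|z|\wedge2)$. Since $\Delta\rho(y)\le d-1$, we obtain
$$
L\rho(y)\le k(t)-1 .
$$

Define $h$ on $[0,2]$ by $h(0)=0$ and
$h'(v)=\exp\big(-\int_0^vk\big)$. Then $h$ is concave, $h''=-kh'$ on
$(0,2)$, and $1\ge h'\ge\gamma:=h'(2)\ge1/c$. By concavity,
$$
h(\rho(y+z))-h(\rho(y))\le h'(t)\big(\rho(y+z)-\rho(y)\big)
\qquad\hbox{for all } z\in\R^d .
$$
Together with the chain rule for $\Delta$ and $|\nabla\rho(y)|=1$, this
gives
$$
L(h\circ\rho)(y)\le h'(t)\,L\rho(y)+h''(t)\le-h'(t)\le-\gamma .
$$
Since $\gamma\rho\le h\circ\rho\le\rho$, the function
$w:=\gamma^{-1}h\circ\rho$ has the required properties.
\qed

\section{Estimates on harmonic functions}

For the rest of the paper, $D$ and $u$ are as in Theorem \ref{t:main}. We
use the coordinates attached to $Q$ and dilate them by $1/r$. By
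\eqref{e:scale} the weight remains in $[0,M]$, and \eqref{e:main} is
invariant under the dilation. So we may assume $Q=0$ and $r=1$. With
$$
\delta:=\delta_D,\qquad U:=D\cap B_1,\qquad I=\int_{B_{3/4}}u(y)\delta(y)\,dy ,
$$
the function $u$ is harmonic in $U$, continuous in $B_1$ and zero on
$B_1\setminus D$. In particular $I<\infty$. By the Markov property,
\begin{equation}\label{e:mvp}
u(x)=\E_xu(X_{t\wedge\tau_V})\qquad
\hbox{for open } V\Subset U,\ x\in V \hbox{ and } t>0 .
\end{equation}
We need only the following properties of the dilated set $D$.
\begin{description}
\item{(a)} $U$ is the part of $B_1$ above a graph, and $B(e_d,1)\subset D$.
\item{(b)} At each point of $\partial D$ there are interior tangent balls
of every radius up to $1$, and exterior tangent balls of every radius up
to $\kappa:=1/(4\Lambda)$.
\end{description}
The exterior balls exist because, before the dilation,
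$\phi(\wt y)\ge-\Lambda|\wt y|^2/2$, so that $B(-\ell e_d,\ell)$ misses
$D$ for $\ell\le\kappa R$.

Let $W$ be a Brownian motion with generator $\Delta$, and let
$q_V(t,x,y)$ be the transition density of $W$ killed on leaving $V$. If
$V$ is a ball of radius $1/20$ and $0<t_0<t_1$, there is
$b=b(d,t_0,t_1)>0$ such that
\begin{equation}\label{e:ball}
q_V(t,x,y)\ge b\,\delta_V(x)\,\delta_V(y)
\qquad\hbox{for } x,y\in V,\ t\in[t_0,t_1].
\end{equation}
This classical bound expresses the intrinsic ultracontractivity of a ball
\cite{DS}. For every $d\ge1$ it is contained in \cite[Theorem 1]{MS}.

\begin{lemma}\label{l:lower}
For $x\in D\cap B_{3/4}$ we have $u(x)\ge c^{-1}I\,\delta(x)$.
\end{lemma}

\pf {\it Step 1: Passing to Brownian motion.} Realize $X$ as
$X_t=W_{S_t}$, where $S$ is an independent subordinator with Laplace
exponent $\lambda+a^\alpha\lambda^{\alpha/2}$. Its drift is $1$, so
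$S_1\ge1$. Put $t_1:=2+(1+M)^2$. Since
$e^{1-t_1}\le\E e^{-S_1}\le\P(S_1\le t_1)+e^{-t_1}$, we have
$\P(1\le S_1\le t_1)\ge e^{-t_1}$.

Let $x\in V\Subset U$ with $V$ open. If $W$ stays in $V$ during
$[0,S_1]$, then $X$ stays in $V$ during $[0,1]$. So \eqref{e:mvp} gives
$u(x)\ge\E_x\big[u(W_{S_1});\,W([0,S_1])\subset V\big]$. Letting $V$
increase to $U$ and conditioning on $S_1$, we get
$$
u(x)\ge e^{-t_1}\inf_{1\le t\le t_1}\int_Uq_U(t,x,y)\,u(y)\,dy .
$$
It remains to show that
\begin{equation}\label{e:q}
q_U(t,x,y)\ge c^{-1}\delta(x)\delta(y)
\qquad\hbox{for } x,y\in D\cap B_{3/4},\ t\in[1,t_1].
\end{equation}

\noindent{\it Step 2: A chain of balls.} In this step all balls have
radius $1/20$ unless another radius is displayed. Each
$x\in D\cap B_{3/4}$ lies in a ball $V\subset U$ with
$\delta_V(x)\ge\delta(x)/20$. Indeed, if $\delta(x)\ge1/20$, take the ball
centered at $x$ and note that $\delta(x)<1$. Otherwise take the interior
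tangent ball at a boundary point nearest to $x$.

The center $p$ of $V$ satisfies $|p|<4/5$. Put
$p':=(\wt p,\,p_d\vee\frac12)$. Both $|p'|^2$ and $|p'-e_d|^2$ are at most
$(4/5)^2+1/4<(19/20)^2$. So the ball centered at $p'$ lies in the convex
set $B_1\cap B(e_d,1)\subset U$. The balls centered on the segment
$[p,p']$ lie in $B_1$ and are upward translates of $V$, so they lie in $U$
by (a).

Do the same for $y$, and join the two raised centers by a segment. We
obtain a path of three segments, each of length at most $2$, such that
every ball centered on it lies in $U$. Cutting each segment into $40$
equal parts gives balls $V_0,\dots,V_{120}\subset U$ whose consecutive
centers are at distance at most $1/20$, with
$\delta_{V_0}(x)\ge\delta(x)/20$ and $\delta_{V_{120}}(y)\ge\delta(y)/20$.
Apply the semigroup property with time step $t/121$, and use
$q_U\ge q_{V_i}$ and \eqref{e:ball} in each factor:
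$$
q_U(t,x,y)\ge c^{-1}\delta_{V_0}(x)\,\delta_{V_{120}}(y)
\prod_{i=1}^{120}\int_{\R^d}\delta_{V_{i-1}}(z)\,\delta_{V_i}(z)\,dz .
$$
Each integral is at least $1/c$, because consecutive centers are at most
one radius apart. This proves \eqref{e:q}.
\qed

For the upper bound we separate the near and far values of $u$. Whenever
$B(x,2s)\subset B_{3/4}$, put
$$
m_{x,s}:=\sup_{B(x,2s)}u<\infty,\qquad f_{x,s}:=u\,\1_{B(x,2s)^c}.
$$

\begin{lemma}\label{l:tail}
There is a constant $c_1$ such that $Lf_{x,s}\le c_1s^{-d-2}I$ in
$B(x,s)$ whenever $B(x,2s)\subset B_{3/4}$.
\end{lemma}

\pf Let $J(z):=a^\alpha\sA(d,\alpha)(1+|z|)^{-d-\alpha}$, so that
$J\le c$ by \eqref{e:moment}. For $y\in B(x,s)$ we have
$Lf_{x,s}(y)=\int f_{x,s}(z)j(z-y)\,dz$. If $z\notin B(x,2s)$, then
$|z-y|\ge s$ and hence $|z-y|\le1+|z|\le3|z-y|/s$. Therefore
\begin{equation}\label{e:far}
\int_{\R^d} f_{x,s}\,J\,dz\ \le\ Lf_{x,s}\ \le\ (3/s)^{d+2}\int_{\R^d} uJ\,dz
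\qquad\hbox{in } B(x,s).
\end{equation}
So it suffices to prove $\int uJ\le cI$.

Take $s=1/20$ and $x\in B(e_d/2,s)$. Then $B(x,2s)\subset B_{3/4}$, and
$\delta\ge1/4$ on $B(x,2s)$ by (a). With $\tau=\tau_{B(x,s)}$,
\eqref{e:dynkin} and \eqref{e:far} give
$$
u(x)=\E_xu(X_\tau)\ge\E_xf_{x,s}(X_\tau)\ge\E_x\tau\int_{\R^d} f_{x,s}\,J\,dz .
$$
By Lemma \ref{l:exit},
$$
\int_{\R^d} uJ\,dz\le c\,u(x)+c\int_{B(x,2s)}u\,dz\le c\,u(x)+cI .
$$
The average of $u$ over $B(e_d/2,s)$ is at most $cI$, so averaging in $x$
finishes the proof.
\qed

\begin{lemma}\label{l:decay}
If $x\in D$ and $B(x,2s)\subset B_{3/4}$, then
$$
u(x)\le c\,\frac{\delta(x)}{s}\,\big(m_{x,s}+s^{-d}I\big).
$$
\end{lemma}

\pf Put $\ell:=\kappa s\le s/4$. As $u(x)\le m_{x,s}$, we may assume
$\delta(x)<\ell$. Let $B(p,\ell)$ be the exterior tangent ball at a
boundary point nearest to $x$, so that $|x-p|\le\ell+\delta(x)$. Let $A$
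and $w$ be as in Lemma \ref{l:barrier}. The set $V:=D\cap B(p,2\ell)$
contains $x$ and lies in $A\cap B(x,s)$. Define
$$
\psi:=f_{x,s}+Kw,\qquad K:=m_{x,s}+c_1s^{-d}I .
$$
By Lemmas \ref{l:barrier} and \ref{l:tail}, $L\psi\le0$ in $V$. Moreover
$u\le\psi$ off $V$. Indeed, $u=f_{x,s}$ off $B(x,2s)$, $u=0$ on
$B(x,2s)\setminus D$, and $u\le K\le Kw$ on $B(x,2s)\setminus B(p,2\ell)$.

For $\eta>0$ let $O:=\{y\in V:\ u(y)>\psi(y)+\eta\}$. Since $u-\psi$ is
continuous on $\overline V$ and nonpositive on $\partial V$, the set $O$
is open and $O\Subset V$. Off $O$ we have $u\le\psi+\eta$. For $y\in O$,
harmonicity and \eqref{e:dynkin} would give
$$
u(y)=\E_yu(X_{\tau_O})\le\E_y\psi(X_{\tau_O})+\eta\le\psi(y)+\eta ,
$$
which is impossible. So $O$ is empty for every $\eta>0$, and
$u(x)\le\psi(x)=Kw(x)\le cK\delta(x)/\ell$.
\qed

\section{Boundary Harnack principle}

The next estimate takes the place of the Carleson estimate.

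\begin{prop}\label{p:sup}
We have $u\le cI$ in $B_{5/8}$.
\end{prop}

\pf We claim that for $x\in D$ with $B(x,2s)\subset B_{3/4}$ and for
$\eps\in(0,1)$,
\begin{equation}\label{e:absorb}
u(x)\le c_2\,\eps\,m_{x,s}+c_\eps\,s^{-d-1}I ,
\end{equation}
with $c_2$ independent of $\eps$. If $\delta(x)\le2\eps s$, this follows
from Lemma \ref{l:decay}.

Otherwise $\delta\ge\eps s$ on $V:=B(x,\eps s)$, and $V\Subset U$. Take
$t:=\eps^3s^2$. By \eqref{e:mvp} and the inequality
$u\le m_{x,s}+f_{x,s}$,
$$
u(x)\le\E_x\big[u(X_t);\,t<\tau_V\big]+m_{x,s}\,\P_x(\tau_V\le t)
+\E_xf_{x,s}(X_{t\wedge\tau_V}).
$$
The law of $X_t=X^0_t+aY_t$ is the convolution of a Gaussian density with
a probability measure, so it has a density bounded by $(4\pi t)^{-d/2}$.
The first term is therefore at most
$$
(4\pi t)^{-d/2}\int_Vu\,dy\le(4\pi t)^{-d/2}(\eps s)^{-1}I\le c_\eps s^{-d-1}I .
$$
The second term is at most $c\,\eps\,m_{x,s}$ by Lemma \ref{l:exit}. The
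third is at most $c_1ts^{-d-2}I\le c_1s^{-d-1}I$ by \eqref{e:dynkin} and
Lemma \ref{l:tail}. This proves \eqref{e:absorb}.

Now let
$$
H:=\sup_{x\in B_{3/4}}\big(\tfrac34-|x|\big)^{d+1}u(x),
$$
which is finite because $u$ is continuous in $B_1$. Given
$x\in D\cap B_{3/4}$, choose $s$ by $4s=\frac34-|x|$. For $y\in B(x,2s)$
we have $\frac34-|y|>2s$, so $m_{x,s}\le(2s)^{-d-1}H$. Multiply
\eqref{e:absorb} by $(4s)^{d+1}$ and take the supremum over $x$. Since
$u=0$ on $B_{3/4}\setminus D$, the result is
$$
H\le2^{d+1}c_2\,\eps H+4^{d+1}c_\eps I .
$$
Fixing $\eps$ with $2^{d+1}c_2\eps\le1/2$ gives $H\le cI$, and the
proposition follows.
\qed

\noindent{\bf Proof of Theorem \ref{t:main}.} As explained in Section 3,
we may assume $Q=0$ and $r=1$. Let $x\in D\cap B_{1/2}$. The lower bound
in \eqref{e:main} is Lemma \ref{l:lower}. For the upper bound take
$s=1/16$. Then $B(x,2s)\subset B_{5/8}$, so $m_{x,s}\le cI$ by
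Proposition \ref{p:sup}, and Lemma \ref{l:decay} gives
$u(x)\le cI\delta(x)$. All constants depend only on $d$, $\Lambda$ and
$M$. If $u$ is not identically zero in $D\cap B_{1/2}$, then $I>0$, and
\eqref{e:bhp} follows by applying \eqref{e:main} at $x$ and at $y$.
\qed

\end{document}
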